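# Connectivity games and explicit Müller games via closed sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a connectivity game, player 0 moves a token against an opponent and tries to visit every vertex of a bipartite graph infinitely often. Liang, Khoussainov, Takisaka and Xiao characterized the winner by a sequence of derived graphs and solved these games with two incremental algorithms for strongly connected components. They also proved Horn's algorithm for explicit Müller games correct. We give short proofs based on the sets closed under player 0's attractor. First, we prove the characterization directly. Second, we show that a loop with two stack operations solves connectivity games in time $O(|E|+|V_1|\log|V_0|)$, which is within both of their bounds. Finally, we prove Horn's algorithm correct by one induction on subarenas for each player.

## I. Introduction

### A. Explicit Müller games

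Games on finite graphs model a system that interacts forever with its environment. A *Müller game* $\mathcal G=(V_0,V_1,E,\Omega)$ consists of:

- a finite directed graph $G$ on $V=V_0\cup V_1$, where $V_0,V_1$ are disjoint and $E\subseteq (V_0\times V_1)\cup(V_1\times V_0)$;
- a family $\Omega$ of nonempty subsets of $V$, called *winning sets*.

We write $E(v)$ and $E^{-1}(v)$ for the sets of successors and predecessors of $v$, and put $E(X)=\bigcup_{v\in X}E(v)$. A vertex without successors is a *dead end*.

When the token is at $v\in V_\sigma$, player $\sigma$ moves it to a successor of $v$. Player 0 wins an infinite play $\rho$ if the set $\mathsf{Inf}(\rho)$ of vertices visited infinitely often belongs to $\Omega$. All other plays, including those that reach a dead end, are won by player 1. The set of vertices from which player $\sigma$ has a winning strategy is $Win_\sigma$. To *solve* the game is to compute $Win_0$ and $Win_1$. The game is *explicit* if $\Omega$ is given as a list.

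Horn [8] gave a polynomial time algorithm for explicit games. Liang, Khoussainov, Takisaka and Xiao [11] found a gap in his argument and supplied a new proof. They stated the time bounds

$$O\Big(|\Omega|\big((\sqrt{|V_1|+|\Omega|}+1)(|E|+|V_0||\Omega|)+(|V_1|+|\Omega|)^2\big)\Big),\tag{1}$$

$$O\big(|\Omega|(|V|+|\Omega|)\,|V_0|\log|V_0|\big).\tag{2}$$

Throughout, $V_0$, $V_1$ and $\Omega$ are nonempty in the input game, logarithms are taken to be at least 1, and time is measured on a random access machine.

### B. Connectivity games

Horn's algorithm repeatedly solves games of the following kind.

**Definition 1.** The *connectivity game* on $G$ is the Müller game with $\Omega=\{V\}$. The graph $G$ is **forced-connected** if player 0 wins this game from every vertex.

These games were studied as update games in [2], [3], where they are solved in time $O(|V||E|)$. The central result of [11, Theorems 1–3] is a characterization of forced-connected graphs, together with algorithms that run in time

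$$O\big((\sqrt{|V_1|}+1)|E|+|V_1|^2\big)\quad\text{and}\quad O\big(|V|\,|V_0|\log|V_0|\big).\tag{3}$$

Two earlier works, written in other terms, are close to this result. Gaubert and Gunawardena [7, Section 1.3] characterize indecomposable monotone homogeneous maps by repeatedly merging strongly connected components (SCCs). Allamigeon [1] uses such merging to find the terminal components of a directed hypergraph in almost linear time. Attractors are an instance of hypergraph reachability, so by Lemma 2 below his algorithm solves connectivity games in time $O(|E|\,\alpha(|V|))$, where $\alpha$ is the inverse Ackermann function. This is the best earlier route to (3) that we know.

### C. Our contributions

**1.** We prove the characterization theorem of [11] by one observation in each direction [see Theorem 1]. The forced traps and the forest of components used there are not needed. The argument is in the spirit of [7] and [1, Propositions 1 and 2].

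**2.** We obtain both bounds in (3) from one algorithm with a one-line invariant [see Theorem 2]. Its stack of blocks comes from path-based search, as in Gabow [5]. Filing a vertex under its first visited successor is Allamigeon's device [1]. The simplification is that the search can stop at the first closed set it finds, so it never backtracks. This removes the incremental SCC algorithms of [11]. It also removes the recursion, low-links, terminal flags and union-find structure of [1], which solves a more general problem.

**3.** We give a short correctness proof of Horn's algorithm [see Theorem 3 and Corollary 2]. The auxiliary vertices are Horn's, and the inductions follow the pattern of McNaughton [13] and Zielonka [14], also used in [11], [12]. The proof in [11] shows that each modification of the game preserves the winners. We never modify the game, and use Horn's graph only to compute attractors.

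Our running time for explicit games is within (1). It is within (2) if, as in the analysis of [11], inclusion tests between winning sets are not charged. Section IV-C discusses this qualification, which does not affect contributions 1 and 2.

## II. The characterization theorem

A *subarena* is a nonempty set $X\subseteq V$ in which every vertex has a successor. The game restricted to $X$ is $\mathcal G(X)$. A player *wins $\mathcal G(X)$* if he wins it from every vertex of $X$. He *secures* a set $T$ from a vertex if he has a strategy under which every play from that vertex visits $T$ or is won by him. Removing a finite prefix of a play does not change its winner.

The first two lemmas are standard; compare [3], [4], [13].

**Lemma 1.** *Let $X$ be a subarena, and let $\sigma$ be the player who wins the plays with $\mathsf{Inf}(\rho)=X$. If player $\sigma$ secures every singleton from every vertex in $\mathcal G(X)$, then he wins $\mathcal G(X)$.*

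*Proof.* He takes the vertices of $X$ as targets in cyclic order. He secures the current target and passes to the next one on reaching it. If every target is reached, then $\mathsf{Inf}(\rho)=X$. Otherwise a tail of the play follows one securing strategy without visiting its target, so he wins the play. ∎

**Definition 2.** A set $A$ **attracts** a vertex $v$ if

- $v\in V_0$ and $E(v)\cap A\neq\emptyset$, or
- $v\in V_1$ and $E(v)\subseteq A$.

The set $A$ is **closed** if it contains every vertex that it attracts. The least closed superset of $T$ is $Attr(T)$.

One computes $Attr(T)$ in linear time by adding attracted vertices to $T$ one at a time. In a graph without dead ends, player 0 can force a visit to $T$ from every vertex of $Attr(T)$. Note that a dead end in $V_1$ is attracted by every set, including $\emptyset$.

**Lemma 2.** *A graph without dead ends is forced-connected if and only if its only closed sets are $\emptyset$ and $V$.*

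*Proof.* If these are the only closed sets, then $Attr(\{t\})=V$ for every $t$, and Lemma 1 applies. If $A$ is another closed set, player 1 waits until the play is outside $A$ and then keeps it there. The play either stays in $A$ or eventually avoids $A$, so $\mathsf{Inf}(\rho)\ne V$. ∎

If there is a dead end, no infinite play visits it and player 1 wins everywhere. Thus solving a connectivity game always amounts to deciding whether $G$ is forced-connected.

We recall the *derivatives* of $G$ from [11]. The graph $G_0$ has all the vertices of $G$ and the edges leaving $V_0$. To get $G_{k+1}$ from $G_k$, add the outgoing edges of each $v\in V_1$ whose successors all lie in one SCC of $G_k$. The sequence stabilizes at some graph $G_s$.

**Theorem 1 (Characterization Theorem).** *The graph $G$ is forced-connected if and only if $G_s$ is strongly connected.*

*Proof.* A dead end makes both statements false. So assume there is none, and use Lemma 2.

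$\Rightarrow$: Choose an SCC $S$ of $G_s$ that no edge of $G_s$ enters from outside. Suppose that $S$ attracts $v$. Then $v$ has an edge into $S$. This edge lies in $G_0$ if $v\in V_0$, and in $G_{s+1}=G_s$ if $v\in V_1$. Hence $v\in S$. So $S$ is closed, and $S=V$.

$\Leftarrow$: Let $A$ be closed. We show by induction that no edge of $G_k$ enters $A$ from outside. For $k=0$ this follows from Definition 2. If it holds for $k$, then every SCC of $G_k$ is contained in $A$ or disjoint from $A$. So a new edge $(v,u)$ of $G_{k+1}$ with $u\in A$ has $E(v)\subseteq A$, which gives $v\in A$. Since $G_s$ is strongly connected, $A$ is $\emptyset$ or $V$. ∎

## III. Solving connectivity games with a stack

### A. The efficiency result

**Theorem 2.** *A connectivity game can be solved in time $O(|E|+|V_1|\log|V_0|)$. In particular, it can be solved within both bounds in (3).*

We first scan the vertices and reject at the first dead end, which takes time $O(|E|+1)$. From now on there are no dead ends, so $|V|\le|E|$.

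### B. The search

The algorithm keeps a stack $B_1,\dots,B_k$ of disjoint nonempty sets, called *blocks*. The top block is always denoted by $B_k$.

> push $\{u\}$ for an arbitrary vertex $u$
>
> **while** $B_k$ attracts some vertex $v\notin B_k$ **do**
>
> &emsp;**if** $v$ lies in no block **then** push $\{v\}$ **else** merge the top two blocks
>
> **accept** if and only if $B_k=V$

**Lemma 3.** *The search stops after fewer than $2|V|$ rounds, and accepts if and only if $G$ is forced-connected.*

*Proof.* Each vertex is pushed at most once, and each merge shortens the stack. This bounds the number of rounds. The invariant is:

$$\text{a closed set that meets } B_i \text{ contains } B_i\cup\dots\cup B_k. \tag{$*$}$$

It holds at the start. Consider a round with vertex $v$, and a closed set $A$ that meets some block. By $(*)$, $A$ contains $B_k$, and hence $v$. So pushing $\{v\}$ preserves $(*)$. If instead $v\in B_j$ with $j<k$, then $A$ meets $B_j$ and therefore contains $B_{k-1}\cup B_k$. So merging preserves $(*)$.

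At the end $B_k$ is closed and nonempty. If $B_k\neq V$, then $G$ is not forced-connected by Lemma 2. If $B_k=V$, then every nonempty closed set is $V$ by $(*)$, and $G$ is forced-connected. ∎

### C. Proof of Theorem 2

It remains to find the vertex $v$ of each round quickly. Number the vertices in the order in which they are pushed. The blocks are then consecutive intervals, and we keep their first numbers in an array. Membership in $B_k$ takes one comparison.

Each block owns a linked list, and a merge concatenates two lists. After pushing $\{u\}$, we process every $v\in E^{-1}(u)$ as follows.

- If $v\in V_0$, append $v$ to the list of $\{u\}$.
- If $v\in V_1$, decrease a counter of its unnumbered successors. When the counter reaches zero, find the lowest-numbered successor of $v$, locate its block by binary search, and append $v$ to the list of that block.

The block $B_k$ consists of all numbered vertices from some number on. So it attracts $v\in V_1$ exactly when all successors of $v$ are numbered and the lowest one is in $B_k$. Hence the vertices attracted by $B_k$ are exactly those appended to its list, or to the lists merged into it.

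In each round, delete entries from the front of this list as long as they lie in $B_k$. Take the first remaining entry as $v$, without deleting it. If no entry remains, the loop ends. A deleted entry is never needed again, because it lies in the block that owns the list, and blocks only grow.

At most $|E|$ entries are created, and the successors of each vertex are scanned at most once. So everything except the binary searches takes time $O(|E|)$.

A pushed vertex has a successor in the block below it. Thus any two adjacent blocks are joined by an edge, and their union meets $V_0$. This gives $k\le 2|V_0|+1$, so the at most $|V_1|$ binary searches take time $O(|V_1|\log|V_0|)$.

Finally, the first bound in (3) follows from
$$|V_1|\log|V_0|\le |V_1|^2+\log^2|V_0|=O(|V_1|^2+|E|),$$
and the second follows from $|E|\le 2|V_0||V_1|$. ∎

**Remark.** The time can be made linear. Gabow and Tarjan [6] perform $m$ union and find operations on $n$ elements in time $O(m+n)$, provided the unions follow the edges of a tree known in advance. Our merges follow the path $1,2,\dots,|V|$, so their structure can replace the binary search. We do not use this below.

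## IV. Solving explicit Müller games

### A. The winning regions

Let $X$ be a subarena. A *$\sigma$-trap of $X$* is a subarena $Y\subseteq X$ with $E(Y\cap V_\sigma)\cap X\subseteq Y$. We use three elementary facts.

- A $\sigma$-trap of a $\sigma$-trap of $X$ is a $\sigma$-trap of $X$.
- If player 1 wins $\mathcal G(Y)$ for a 0-trap $Y$ of $X$, then he wins $\mathcal G(X)$ from every vertex of $Y$.
- The vertices from which player 1 cannot force a visit to a given set in $\mathcal G(X)$ form a 1-trap of $X$, unless there are none.

Player 1 wins wherever he can force a visit to a dead end. Deleting these vertices, and the winning sets that meet them, takes linear time and changes no other winner. So in this section $G$ has no dead ends.

For $U\subseteq V$, let $Exit(U)=E(U\cap V_1)\setminus U$. This is a subset of $V_0$.

**Definition 3 (Horn's graph).** Let $\mathcal F$ be a family of subsets of $X\subseteq V$. The graph $H(X,\mathcal F)$ is the subgraph of $G$ induced by $X$, together with a new player 1 vertex $\mathbf U$ for each $U\in\mathcal F$. The predecessors of $\mathbf U$ are the vertices of $U\cap V_0$, and its successors are those of $Exit(U)\cap X$.

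For subarenas $U\subseteq X$, the vertex $\mathbf U$ is a dead end exactly when $U$ is a 1-trap of $X$.

**Lemma 4.** *Let $X$ be a subarena and $\mathcal F$ a family of subarenas contained in $X$. Take attractors and closed sets in $H(X,\mathcal F)$.*

*(a) Suppose player 0 wins $\mathcal G(U)$ for all $U\in\mathcal F$. Then in $\mathcal G(X)$ he secures any $T\subseteq X$ from every vertex of $X\cap Attr(T)$.*

*(b) If $A$ is closed and $Z=X\setminus A$ is nonempty, then $Z$ is a 0-trap of $X$, and no member of $\mathcal F$ is a 1-trap of $Z$.*

*Proof.* (a) Use induction on the order in which vertices enter $Attr(T)$. The claim is immediate for a vertex of $T$, and for a vertex attracted by earlier vertices of $X$. Any other vertex $x\in X\cap Attr(T)$ lies in $U\cap V_0$ for some earlier vertex $\mathbf U$. From $x$, player 0 follows his winning strategy in $\mathcal G(U)$. Either the play stays in $U$ and he wins, or player 1 moves to a successor of $\mathbf U$. All these successors entered $Attr(T)$ before $\mathbf U$, so the induction hypothesis applies to them.

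(b) Since $A$ is closed, a vertex of $Z\cap V_0$ has no successor in $A$, and a vertex of $Z\cap V_1$ has a successor in $Z$. So $Z$ is a 0-trap of $X$. If $U\in\mathcal F$ were a 1-trap of $Z$, all successors of $\mathbf U$ would lie in $A$. Then $A$ would contain $\mathbf U$, and hence the nonempty set $U\cap V_0$. This contradicts $U\subseteq Z$. ∎

The next definition is by induction on $|W|$.

**Definition 4.** For $W\in\Omega$, let $\mathcal F_W$ be the family of accepted proper subsets of $W$, and let $H_W=H(W,\mathcal F_W)$. The set $W$ is **accepted** if $H_W$ is forced-connected.

**Lemma 5.** *Every accepted set $W$ is a subarena, and player 0 wins $\mathcal G(W)$.*

*Proof.* By induction, the lemma holds for the members of $\mathcal F_W$. The graph $H_W$ has no dead ends, and a vertex with an edge to $\mathbf U$ lies in the subarena $U$. So $W$ is a subarena. By Lemma 2, $Attr(\{t\})$ is all of $H_W$ for every $t\in W$. Now apply Lemma 4(a) and Lemma 1. ∎

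**Lemma 6.** *If no accepted set is a 1-trap of the subarena $Y$, then player 1 wins $\mathcal G(Y)$.*

*Proof.* Use induction on $|Y|$. We first show that player 1 secures every nonempty $T\subseteq Y$ from every vertex of $Y$. Let $Y'$ be the set of vertices from which he cannot force a visit to $T$ in $\mathcal G(Y)$. If $Y'$ is nonempty, it is a 1-trap of $Y$ smaller than $Y$. Its 1-traps are 1-traps of $Y$, so by induction he wins $\mathcal G(Y')$. He follows that strategy while the play is in $Y'$, and forces a visit to $T$ once it is outside. This secures $T$.

*Case 1: $Y\notin\Omega$.* Player 1 wins by Lemma 1.

*Case 2: $Y\in\Omega$.* The set $Y$ is a 1-trap of itself, so it is not accepted. No member of $\mathcal F_Y$ is a 1-trap of $Y$, so $H_Y$ has no dead ends. By Lemma 2, $H_Y$ has a closed set $A$ that is neither empty nor everything.

The set $A$ meets $Y$, because each new vertex attracts its predecessors. It does not contain $Y$, because $Y$ attracts every new vertex. Hence $Z=Y\setminus A$ is a nonempty proper subset of $Y$, and its accepted subsets all belong to $\mathcal F_Y$.

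By Lemma 4(b), $Z$ is a 0-trap of $Y$ and no accepted set is a 1-trap of $Z$. By induction, player 1 wins $\mathcal G(Z)$. He wins $\mathcal G(Y)$ by securing $Z$ and switching to this strategy if the play reaches $Z$. ∎

**Theorem 3.** *Let $\mathcal F$ be the family of accepted sets, and let $R=V\cap Attr(\emptyset)$, with the attractor taken in $H(V,\mathcal F)$. Then $Win_0=R$ and $Win_1=V\setminus R$. The same holds for any family $\mathcal F$ of accepted sets such that every omitted accepted set meets the resulting set $R$.*

*Proof.* By Lemmas 5 and 4(a), player 0 secures $\emptyset$ from every vertex of $R$. That is, he wins from these vertices. Suppose $Z=V\setminus R$ is nonempty. All accepted subsets of $Z$ belong to $\mathcal F$. So by Lemmas 4(b) and 6, $Z$ is a 0-trap of $V$ and player 1 wins $\mathcal G(Z)$. ∎

**Corollary 1.** *An explicit Müller game can be solved with at most $|\Omega|^2$ inclusion tests between winning sets and further time*
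$$O\big(|\Omega|\,(|E|+|\Omega||V_0|+|V_1|\log|V_0|)\big).\tag{4}$$

*Proof.* Treat the sets $W\in\Omega$ in order of size. Store $U\cap V_0$ and $Exit(U)$ for each accepted $U$. Find $\mathcal F_W$ by inclusion tests and build $H_W$. This graph has at most $|V_0|$ player 0 vertices, $|V_1|+|\Omega|$ player 1 vertices, and $|E|+|\Omega||V_0|$ edges. Test it by Theorem 2. At the end, compute the attractor of Theorem 3. ∎

### B. Horn's algorithm

Horn's algorithm, as given in [11, Section V], performs the same computation but deletes the attractor as it grows. It keeps a current graph $G'$ and examines the winning sets in an order that extends inclusion. Each set $W$ is represented by the set $W'$ consisting of $W$ and the vertices $\mathbf U$ created for its subsets.

Say that $W$ *passes* if $W'$ induces a forced-connected subgraph of $G'$. In that case the algorithm does one of two things.

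- If $W'$ is not a 1-trap of $G'$, it creates $\mathbf W$. This vertex has edges from $W\cap V_0$, and edges to the vertices at which player 1 can leave $W'$.
- If $W'$ is a 1-trap of $G'$, it deletes the attractor of $W'$ and awards it to player 0. It discards every winning set whose representation meets that attractor.

The vertices of $V$ that are never deleted are awarded to player 1.

**Corollary 2.** *Horn's algorithm computes $Win_0$ and $Win_1$.*

*Proof.* Let $\mathcal F$ consist of the sets that have passed so far, and let $A=Attr(\emptyset)$ in $H(V,\mathcal F)$. We show by induction that an examined set passes if and only if it is accepted, and that $G'$ is $H(V,\mathcal F)$ with $A$ deleted. Initially $A=\emptyset$.

Suppose $W$ is examined. It was not discarded, so none of its proper subsets was discarded or passed as a 1-trap. By induction $W'$ induces $H_W$, so $W$ passes if and only if it is accepted.

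Suppose it passes. The vertices at which player 1 can leave $W'$ in $G'$ are those of $Exit(W)\setminus A$. If there is one, adding $\mathbf W$ does not change $A$. If there is none, then $\mathbf W$ joins $A$, followed by $W\cap V_0$ and the rest of $W'$. So $A$ grows by exactly $\mathbf W$ and the attractor of $W'$ in $G'$. This completes the induction.

If $W$ is discarded, then $W'$ meets $A$. So does $W$, since each $\mathbf U$ attracts its predecessors. Hence Theorem 3 applies to the final family $\mathcal F$. ∎

### C. The cost of inclusion tests

An inclusion test takes time $O(|V|)$. Since $|V_1|\log|V_0|=O(|V_1|^2+|V_0|)$, the whole algorithm of Corollary 1, tests included, runs within (1).

The bound (4) is within (2). The tests also fit within (2) if they have unit cost, or if $|V_1|=O(|V_0|\log|V_0|)$. Horn's algorithm needs the same inclusion relation, and the derivation of (2) in [11] does not charge for it. We do not claim (2) in general with the tests charged. The following example shows what that would require.

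Let $\mathcal S$ and $\mathcal T$ be families of $n$ nonempty subsets of an $n$-element set $D$. Put $V_0=\{a,b\}$ and $V_1=D\cup\{c\}$. The edges are $b\to c\to a$, together with $a\to d$, $d\to a$ and $d\to b$ for all $d\in D$. The winning sets are $S\cup\{a\}$ for $S\in\mathcal S$ and $T\cup\{a,b,c\}$ for $T\in\mathcal T$.

- Suppose $S\subseteq T$ for some pair. Player 0 wins by cycling through $S$ and, after each visit to $b$, inserting the next element of $T$ in cyclic order.
- Suppose there is no such pair. A smallest accepted set $W$ containing $b$ would have $\mathcal F_W=\emptyset$, and $\{b\}$ would be closed in $H_W$, a contradiction. So every accepted set has the exit $b$, and $Win_0=\emptyset$ by Theorem 3.

Thus (2), with the tests charged, would detect a pair $S\subseteq T$ in time $O(n^2)$. Equivalently, it would decide in quadratic time whether a product of two $n\times n$ Boolean matrices has a zero entry. We know of no such algorithm.

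### D. Applications

Three special classes, taken from [9] and [10], are treated in [11]. None of them needs inclusion tests, and the following bounds are within those given there.

**Corollary 3.** *An explicit Müller game without dead ends can be solved in time*

1. *$O(|\Omega|(|E|+|V_1|\log|V_0|))$ if $\Omega$ is an anti-chain;*
2. *$O(|V|(|E|+|V_1|\log|V_0|))$ if it is fully separated, that is, each winning set has a vertex that lies in no other;*
3. *$O(|V|^2|V_0|)$ if $\Omega$ is a chain.*

*Proof.* For an anti-chain, every $\mathcal F_W$ is empty, so $H_W$ is an induced subgraph of $G$. A fully separated family is an anti-chain with at most $|V|$ members. A chain has at most $|V|$ members and inclusion is decided by size, so (4) gives the last bound. ∎
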